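\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem*{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newcommand{\E}{\mathbb{E}}

\title{A short proof of the stability criterion for\\ reflecting Brownian motion in three dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $Z$ be a semimartingale reflecting Brownian motion in the three-dimensional orthant. El Kharroubi, Ben Tahar and Yaacoubi gave conditions on its drift vector and reflection matrix that make $Z$ positive recurrent, and Bramson, Dai and Harrison proved those conditions necessary. We give a short proof of the latter theorem, with all critical and degenerate cases included. One separation argument replaces the five categories of divergent fluid paths in the original proof. One pathwise inequality, together with Wald's identity, replaces the three probabilistic analyses of those categories. The separation argument also proves that the conditions make the fluid model stable, so the whole classification follows from the general criterion of Dupuis and Williams.
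\end{abstract}

\section{Introduction}

The subject of this paper is a \emph{semimartingale reflecting Brownian motion} (SRBM) in the orthant $S=\mathbb{R}^3_+$. It is specified by a drift vector $\theta$, a nonsingular covariance matrix $\Gamma$ and a reflection matrix $R$ with columns $R^1,R^2,R^3$. Started from $x\in S$, it is a continuous process $Z$ that satisfies
\begin{gather}
Z(t)=x+\theta t+B(t)+RY(t)\in S,\qquad t\ge0, \label{srbm}\\
Y\text{ is continuous and nondecreasing,}\quad Y(0)=0,\quad \int_0^\infty Z_j\,dY_j=0\ \text{ for each }j. \label{push}
\end{gather}
Here $B$ is a driftless Brownian motion with covariance $\Gamma$ and $B(0)=0$, and all three processes are adapted to a filtration in which $B$ is a martingale. We call $Z$ \emph{positive recurrent}, or \emph{stable}, if from every starting state it reaches every open neighborhood of the origin in finite mean time.

Vector inequalities are read componentwise. We write $|z|=\sum_i|z_i|$, and we denote the coordinate vectors by $e_i$ and their sum by $e$. The matrix $R$ is \emph{completely-$\mathcal S$} if for each principal submatrix $\hat R$ there is a vector $w\ge0$ with $\hat Rw>0$. This property is equivalent to existence of the SRBM [Reiman and Williams (1988), Taylor and Williams (1993)], and it is assumed throughout. As is customary, the columns of $R$ are scaled so that $R_{ii}=1$.

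The first requirement for stability is that
\begin{equation}\label{basic}
R\text{ is nonsingular}\quad\text{and}\quad u^*:=-R^{-1}\theta>0 .
\end{equation}
El Kharroubi, Ben Tahar and Yaacoubi (2000) showed that \eqref{basic} is necessary but not sufficient. In their 2002 paper they supplemented it to obtain sufficient conditions, using the fluid criterion of Dupuis and Williams (1994). Dai and Harrison (2012) reproved sufficiency with a linear Lyapunov function, a tool that Chen (1996) had applied to SRBMs earlier. The classification was completed by Bramson, Dai and Harrison (2010), cited below as BDH, who proved that the sufficient conditions are necessary. It follows that the fluid criterion has a converse in three dimensions. Bramson (2011) showed that this converse fails in six.

Our purpose is to simplify the proof of the BDH theorem. Most of that proof concerns linear fluid paths that diverge. BDH sort these into five categories, eliminate two by algebra, and treat the other three separately. Their arguments use an auxiliary SRBM and uniqueness in law, a fluid limit theorem in two dimensions, and a summation of tail estimates for free and reflected Brownian motion. None of these is needed here. We show that, near a suitable divergent path, the distance from $Z$ to the path is at most a constant times the running maximum of $|B|$; a first-moment computation then gives instability. If no suitable path exists and there is no critical or outward spiral, a separating hyperplane provides a linear Lyapunov function. That function excludes all divergent paths at once, and it proves sufficiency as well. Three ingredients are retained from BDH, and each is identified and proved where it is used.

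Sections \ref{sec:fluid} and \ref{sec:spiral} introduce the terms needed to state the results, which appear in Section \ref{sec:results}. Spirals are treated in Section \ref{sec:thm3}, the separation argument is given in Section \ref{sec:sep}, and divergent linear paths are treated in Section \ref{sec:thm4}. Two brief appendices cover the rescaling of the data and the necessity of \eqref{basic}.

\section{Fluid paths and complementarity}\label{sec:fluid}

\begin{definition}
A \emph{fluid path} is a pair $(y,z)$ of continuous functions that satisfies \eqref{srbm} and \eqref{push}, in place of $(Y,Z)$, with $B\equiv0$ and some $x\in S$. It is \emph{attracted to the origin} if $z(t)\to0$ as $t\to\infty$.
\end{definition}

We quote two general results, both valid in every dimension. They enter only the sufficiency half of the classification. The first is that fluid paths are Lipschitz continuous when $R$ is completely-$\mathcal S$. This is a special case of the oscillation inequality; see Bernard and El Kharroubi (1991) or Dai and Williams (1995), Lemma 4.3. The second is the following.

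\begin{theorem}[Dupuis and Williams (1994)]\label{thm:DW}
An SRBM whose fluid paths are all attracted to the origin is positive recurrent.
\end{theorem}

The linear functions $y(t)=ut$ and $z(t)=vt$ form a fluid path exactly when $(u,v)$ solves the \emph{linear complementarity problem} (LCP)
\begin{equation}\label{lcp}
u\ge0,\qquad v=\theta+Ru\ge0,\qquad u\cdot v=0 .
\end{equation}
A solution is \emph{divergent} if $v\ne0$. Under \eqref{basic}, the pair $(u^*,0)$ is a solution, and it is the only one that is not divergent.

\section{Spirals on the boundary}\label{sec:spiral}

Let $V$ be the matrix with columns
\[
V^j=\theta-\theta_jR^j,\qquad j=1,2,3 .
\]
Its diagonal entries are zero. When $\theta_j<0$, the vector $V^j$ is the velocity of a fluid path that slides along the face $\{z_j=0\}$.

\begin{definition}
The pair $(\theta,R)$ belongs to the set $C$ if $\theta<0$ and every row and every column of $V$ has one positive and one negative entry. In that case $\beta(\theta,R)$ is the product of the three positive entries divided by the absolute value of the product of the three negative entries.
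\end{definition}

Only two sign patterns are possible. One is
\begin{equation}\label{pattern}
V_{12},V_{23},V_{31}>0,\qquad V_{21},V_{32},V_{13}<0,\qquad\text{for which}\quad
\beta=\frac{V_{12}V_{23}V_{31}}{|V_{21}V_{32}V_{13}|},
\end{equation}
and the other is obtained by exchanging two coordinates. They correspond to the sets $C_1$ and $C_2$ of BDH. For such data, fluid paths visit the three faces cyclically and are magnified by the factor $\beta$ on each circuit, as in the example of Bernard and El Kharroubi (1991).

\section{Summary of results}\label{sec:results}

The theorems are numbered as in BDH. Theorem \ref{thm:suff} is due to El Kharroubi, Ben Tahar and Yaacoubi (2002), and Theorems \ref{thm:spiral} and \ref{thm:lcp} are the main results of BDH. All three are proved below.

\begin{theorem}\label{thm:suff}
Assume \eqref{basic} and one of the following:
\begin{itemize}
\item[\textup{(a)}] $(\theta,R)\in C$ and $\beta(\theta,R)<1$;
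\item[\textup{(b)}] $(\theta,R)\notin C$ and $(u^*,0)$ is the only solution of \eqref{lcp}.
\end{itemize}
Then every fluid path is attracted to the origin.
\end{theorem}

\begin{theorem}\label{thm:spiral}
An SRBM with $(\theta,R)\in C$ and $\beta(\theta,R)\ge1$ is not positive recurrent.
\end{theorem}

\begin{theorem}\label{thm:lcp}
An SRBM for which \eqref{basic} holds and \eqref{lcp} has a divergent solution is not positive recurrent.
\end{theorem}

\begin{corollary}
The following are equivalent: \textup{(i)} $Z$ is positive recurrent; \textup{(ii)} \eqref{basic} holds together with \textup{(a)} or \textup{(b)}; \textup{(iii)} every fluid path is attracted to the origin.
\end{corollary}

Indeed, (i) implies (ii) by Appendix \ref{app:basic} and Theorems \ref{thm:spiral} and \ref{thm:lcp}. Theorem \ref{thm:suff} leads from (ii) to (iii), and Theorem \ref{thm:DW} from (iii) to (i).

In the proofs we assume, as Appendix \ref{app:scale} permits, that
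\begin{equation}\label{norm}
\theta_i\in\{-1,0,1\}\qquad\text{for }i=1,2,3 .
\end{equation}
Thus $V^j=\theta+R^j$ whenever $\theta_j<0$. We put
\[
T=\inf\{t\ge0:|Z(t)|\le1\},
\]
so that positive recurrence implies $\E T<\infty$ for every starting state. We also use Wald's identity in the following form. If $H$ is bounded and predictable and $\tau$ is a stopping time with $\E\tau<\infty$, then
\begin{equation}\label{wald}
\E\int_0^\tau H\cdot dB=0;\qquad\text{in particular,}\quad \E B(\tau)=0 .
\end{equation}
This holds because the stopped integral has quadratic variation at most a constant times $\tau$, and so is a martingale bounded in $L^2$.

\section{Proof of Theorem \ref{thm:spiral}}\label{sec:thm3}

We use the martingale from Section 5 of BDH. Once it is written as a stochastic integral, a single inequality suffices.

We may assume the pattern \eqref{pattern}, and $\theta=-e$ by \eqref{norm}. The vector $p=(|V_{32}|/V_{12},\,V_{31}/|V_{21}|,\,1)'$ is positive and satisfies
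\[
p\cdot V^1=p\cdot V^2=0,\qquad p\cdot V^3=p_1|V_{13}|(\beta-1)\ge0 .
\]
Rescale it so that $p\cdot e=1$, and read coordinate indices modulo $3$. Since $R^j=V^j+e$, for every $n$ we have
\begin{equation}\label{signs}
(p-e_n)\cdot\theta=0,\qquad (p-e_n)\cdot R^j=p\cdot V^j-V_{nj}\ge0\quad\text{for }j\not\equiv n+1 .
\end{equation}

Start from a state $x$ with $x_3=0$ and $p\cdot x>1$, and suppose that $\E T<\infty$. Define $\sigma_0=0$ and
\[
\sigma_{n+1}=\inf\{t\ge\sigma_n:Z_{n+1}(t)=0\}.
\]
If $\sigma_n<\infty$, then $Z_n(\sigma_n)=0$, and $Y_{n+1}$ is constant between $\sigma_n$ and $\sigma_{n+1}$. For $t$ in that interval, \eqref{srbm} and \eqref{signs} give
\begin{equation}\label{stage}
p\cdot[Z(t)-Z(\sigma_n)]\ \ge\ (p-e_n)\cdot[Z(t)-Z(\sigma_n)]\ \ge\ (p-e_n)\cdot[B(t)-B(\sigma_n)] .
\end{equation}
If the $\sigma_n$ have a finite limit, then by continuity all three coordinates of $Z$ vanish there. Hence $T<\lim\sigma_n$ almost surely. Let $H=\sum_n(p-e_n)1_{(\sigma_n,\sigma_{n+1}]}$. Adding the inequalities \eqref{stage} up to time $T$ yields
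\[
1\ \ge\ p\cdot Z(T)\ \ge\ p\cdot x+\int_0^TH\cdot dB .
\]
By \eqref{wald}, $1\ge p\cdot x$, which contradicts the choice of $x$. \qed

\section{Regular LCP solutions and a separating hyperplane}\label{sec:sep}

\begin{definition}
A pair $\{i,j\}$ of distinct indices is \emph{heavy} if $R_{ij}R_{ji}\ge1$. A vector $u\ge0$ is \emph{regular} if its support $\{i:u_i>0\}$ is not a heavy pair. An LCP solution $(u,v)$ is regular if $u$ is.
\end{definition}

Observe that
\begin{equation}\label{heavy}
R_{ij}>0\text{ and }R_{ji}>0\qquad\text{for every heavy pair }\{i,j\}.
\end{equation}
Otherwise both entries would be negative, and the completely-$\mathcal S$ property would give $w_i,w_j\ge0$ with $w_i>|R_{ij}|w_j>R_{ij}R_{ji}w_i\ge w_i$.

The following set contains the pushing rates available to a fluid path away from the origin:
\[
U=\{u\ge0:\ \min_iu_i=0,\ \text{ and }u_i(\theta+Ru)_i=0\text{ for each }i\}.
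\]
If $(u,v)$ is a divergent LCP solution, then $u\in U$. The members of $U$ with at most one positive component are $0$ and the vectors $e_j$ with $\theta_j=-1$. For these, $\theta+Ru$ equals $\theta$ and $V^j$, respectively.

The next lemma produces a linear Lyapunov function, as in Dai and Harrison (2012). Its hypothesis excludes only the \emph{regular} divergent solutions, and for that reason it can also be used to prove necessity.

\begin{lemma}\label{lem:sep}
Assume that \eqref{basic} holds, that the LCP has no regular divergent solution, and that $\beta(\theta,R)<1$ if $(\theta,R)\in C$. Then there is a vector $h>0$ such that
\[
h\cdot(\theta+Ru)\le-1\qquad\text{for all }u\in U .
\]
\end{lemma}

\begin{proof}
For $u\in U$ we have $u\ne u^*$, and so $\theta+Ru\neq0$. The second hypothesis therefore implies that
\begin{equation}\label{neg}
\theta+Ru\text{ has a negative component for every regular }u\in U .
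\end{equation}
This applies in particular to $\theta$ and to each $V^j$ with $\theta_j=-1$. Let $P$ be the convex hull of these vectors.

We claim that $P\cap S=\emptyset$. Suppose instead that there is a convex combination
\[
w=\lambda_0\theta+\sum_{j\in L}\lambda_jV^j\ge0,
\]
where $\lambda_0\ge0$, and $\lambda_j>0$ and $\theta_j=-1$ for $j\in L$. Up to relabeling there are three possibilities.

\smallskip
\emph{$L$ is empty or $L=\{1\}$.} In the first case $w=\theta$. In the second, $w_1=-\lambda_0$ forces $\lambda_0=0$, so $w=V^1$. Both contradict \eqref{neg}.

\smallskip
\emph{$L=\{1,2,3\}$.} Here $V\lambda\ge0$, where $\lambda=(\lambda_1,\lambda_2,\lambda_3)'>0$. A row of $V$ with a negative entry must then have a positive one, and so it has only one negative entry. By \eqref{neg}, each of the three columns has a negative entry. The negative entries thus occupy one of the two cyclic off-diagonal patterns and the positive entries occupy the other, so $(\theta,R)\in C$. Each row of $V\lambda\ge0$ reads $V_{ij}\lambda_j\ge|V_{ik}|\lambda_k$, with $V_{ij}>0>V_{ik}$. Multiplying the three inequalities and canceling $\lambda_1\lambda_2\lambda_3$ gives $\beta\ge1$, contrary to hypothesis.

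\smallskip
\emph{$L=\{1,2\}$.} From $w_1,w_2\ge0$ we get $V_{12},V_{21}\ge0$. Then $V_{31},V_{32}<0$ by \eqref{neg}, and $w_3\ge0$ forces $\theta_3=1$. We finish with the construction from Lemma 7 of BDH. By symmetry, assume $R_{23}\ge R_{13}$. We have $R_{21}=V_{21}+1\ge1$ and $R_{31}=V_{31}-1<-1$, so $\{1,3\}$ is not heavy, by \eqref{heavy}. The equations $u_1+R_{13}u_3=1$ and $R_{31}u_1+u_3=-1$ therefore have the solution
\[
u_3=\frac{-1-R_{31}}{1-R_{13}R_{31}}>0,\qquad u_1=\frac{1+u_3}{|R_{31}|}>0 .
\]
Let $u=(u_1,0,u_3)'$ and $v=\theta+Ru$. Then $v_1=v_3=0$, so $u$ is a regular member of $U$. But
\[
v_2=v_2-v_1=(R_{21}-1)u_1+(R_{23}-R_{13})u_3\ge0,
\]
which contradicts \eqref{neg}. The claim is proved.

\smallskip
Strict separation of the compact convex set $P$ from the closed cone $S$ gives a vector $h\ge0$ with $\max_{w\in P}h\cdot w<0$. After adding a small multiple of $e$, we may take $h>0$.

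It remains to consider $u\in U$ with two positive components, say $u_1$ and $u_2$. They satisfy
\begin{equation}\label{pair}
u_1+R_{12}u_2=-\theta_1,\qquad R_{21}u_1+u_2=-\theta_2 .
\end{equation}
If $\{1,2\}$ is heavy, then $\theta_1=\theta_2=-1$ by \eqref{heavy} and \eqref{norm}. One of $R_{12},R_{21}$ is at least $1$, so $u_1+u_2\le1$ and
\[
\theta+Ru=(1-u_1-u_2)\theta+u_1V^1+u_2V^2\in P .
\]
If $\{1,2\}$ is not heavy, then \eqref{pair} determines $u$ uniquely, and $\theta+Ru$ is a negative multiple of $e_3$ by \eqref{neg}. Thus $\theta+RU$ lies in $P$, apart from at most three negative multiples of coordinate vectors. Hence $\sup_{u\in U}h\cdot(\theta+Ru)<0$, and rescaling $h$ completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:suff}]
There is no divergent LCP solution $(u,v)$. Under (b) this is assumed. Under (a), $\theta=-e$ and each $V^j$ has a negative component, so $u$ would have exactly two positive components, say $u_1$ and $u_2$. Subtracting the equations \eqref{pair} would give $V_{12}u_2=V_{21}u_1$, whereas $V_{12}$ and $V_{21}$ have opposite signs. So Lemma \ref{lem:sep} applies in both cases.

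Let $(y,z)$ be a fluid path, and let $t>0$ be a point of differentiability with $z(t)\neq0$. If $z_i(t)>0$, then $\dot y_i(t)=0$. If $z_i(t)=0$, then $t$ minimizes $z_i$, and so $\dot z_i(t)=0$. Therefore $\dot y(t)\in U$ and $h\cdot\dot z(t)\le-1$. The function $h\cdot z$ is nonnegative and Lipschitz, so it vanishes from time $h\cdot z(0)$ onward.
\end{proof}

\section{Proof of Theorem \ref{thm:lcp}}\label{sec:thm4}

In view of Lemma \ref{lem:sep}, only regular divergent solutions require a probabilistic argument. We begin with a pathwise bound. Let $B^*(t)=\max_{s\le t}|B(s)|$, and write $a^{\pm}=\max(\pm a,0)$.

\begin{lemma}\label{lem:track}
Let $(u,v)$ solve the LCP, and let $J$ be a set of at most two indices that is not a heavy pair. Suppose that $x_j=v_j=0$ for $j\in J$ and $u_k=0$ for $k\notin J$. There is a constant $c>0$, depending only on $R$, such that
\[
|Z(t)-x-vt|\le cB^*(t)
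\]
at every time $t$ for which $Y_k(t)=0$ for all $k\notin J$.
\end{lemma}

\begin{proof}
Fix such a $t$ and put $W(s)=Y(s)-us$. Since $\theta=v-Ru$,
\begin{equation}\label{dev}
Z(s)-x-vs=B(s)+\sum_{j\in J}R^jW_j(s),\qquad s\le t .
\end{equation}
This proves the lemma if $J$ is empty. Otherwise the principal submatrix of $R$ on $J$ is invertible, so the rows of \eqref{dev} indexed by $J$ express $(W_j)_{j\in J}$ linearly in terms of $(Z_j-B_j)_{j\in J}$. It is thus enough to bound $Z_j(t)$, for $j\in J$, by a constant times $B^*(t)$.

For $j\in J$ and $s\le t$, let $r$ be the last zero of $Z_j$ in $[0,s]$, which exists because $x_j=0$. Then $Y_j$ is constant on $[r,s]$, and so
\begin{equation}\label{last}
W_j(s)\le W_j(r).
\end{equation}
If $J=\{1\}$, then $Z_1=B_1+W_1$, and \eqref{last} gives $Z_1(t)\le2B^*(t)$.

If $J=\{1,2\}$, write $a=R_{12}$ and $b=R_{21}$. Then $ab<1$, and hence $a^-b^-<1$ and $a^+b^+<1$. On $[0,t]$, define
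\begin{align*}
\xi_1&=Z_1-aZ_2=B_1-aB_2+(1-ab)W_1,\\
\xi_2&=Z_2-bZ_1=B_2-bB_1+(1-ab)W_2 .
\end{align*}
Let $m_j=\max_{s\le t}\xi_j(s)$ and $\kappa=2(1+|a|+|b|)B^*(t)$. At a zero $r$ of $Z_1$ we have $\xi_2(r)=Z_2(r)\ge0$, and so $\xi_1(r)=-a\xi_2(r)\le a^-m_2$. By \eqref{last} and symmetry,
\[
m_1\le a^-m_2+\kappa,\qquad m_2\le b^-m_1+\kappa .
\]
Since $a^-b^-<1$, both $m_1$ and $m_2$ are at most a constant times $\kappa$. Finally,
\[
Z_1(t)\le a^+Z_2(t)+m_1,\qquad Z_2(t)\le b^+Z_1(t)+m_2 .
\]
Since $a^+b^+<1$, the same is true of $Z_1(t)$ and $Z_2(t)$.
\end{proof}

\begin{lemma}\label{lem:regular}
If the LCP has a regular divergent solution, then $Z$ is not positive recurrent.
\end{lemma}

\begin{proof}
Let $(u,v)$ be such a solution. The set $I=\{i:v_i=0\}$ has at most two elements and contains the support of $u$. If $I$ is not a heavy pair, take $J=I$. If it is, then by regularity we can relabel so that $I=\{1,2\}$ and $u_2=0$, and we take $J=\{1\}$.

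For $n>0$, start $Z$ from the state with $x_j=0$ for $j\in J$ and $x_k=n+1$ for $k\notin J$. Lemma \ref{lem:track} applies up to and including the time
\[
\tau=\inf\{t\ge0:Z_k(t)=1\text{ for some }k\notin J\}\le T .
\]
Let $2\varepsilon$ be the smallest positive component of $v$, and put
\[
K=\sup_{t\ge0}\,[cB^*(t)-\varepsilon t]=\sup_{t\ge0}\,[c|B(t)|-\varepsilon t]\ \ge0 .
\]
This is the largest of the all-time maxima of the eight Brownian motions $c(\pm B_1\pm B_2\pm B_3)(t)-\varepsilon t$. Each of those maxima is exponentially distributed, so $\E K$ is finite, and it does not depend on $n$.

Suppose that $Z$ is positive recurrent. Then $\E\tau<\infty$ and
\begin{equation}\label{tube}
|Z(\tau)-x-v\tau|\le K+\varepsilon\tau .
\end{equation}
Let $A$ be the event that $Z_k(\tau)=1$ for some $k\notin I$. On $A$, the $k$th coordinate contributes $n+v_k\tau\ge n+2\varepsilon\tau$ to the left side of \eqref{tube}. Therefore
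\begin{equation}\label{onA}
n+\varepsilon\tau\le K\qquad\text{on }A .
\end{equation}
If $J=I$, then $A$ has probability one, and $n\le\E K$.

In the other case, $J=\{1\}$ and $v_2=0$. Off $A$ we have $Z_2(\tau)=1$. On $A$, \eqref{tube} and \eqref{onA} give $Z_2(\tau)\le n+1+K+\varepsilon\tau\le1+2K$. Also $R_{21}>0$ by \eqref{heavy}. Using \eqref{dev}, we conclude that almost surely
\[
1+2K\ \ge\ Z_2(\tau)-R_{21}Z_1(\tau)\ =\ n+1+B_2(\tau)-R_{21}B_1(\tau).
\]
By \eqref{wald}, $n\le2\E K$. In either case, a large $n$ gives a contradiction.
\end{proof}

When $J=I$, the derivation of \eqref{onA} shows that $\tau=\infty$ on $\{K<n\}$. This recovers the transience that BDH prove for their Categories I and II.

\begin{proof}[Proof of Theorem \ref{thm:lcp}]
Let $(u,v)$ be a divergent solution, and suppose that $Z$ is positive recurrent. By \eqref{basic}, Lemma \ref{lem:regular} and Theorem \ref{thm:spiral}, the hypotheses of Lemma \ref{lem:sep} hold. Since $u\in U$, we obtain $h\cdot v\le-1$. This is impossible, because $h>0$ and $v\ge0$.
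\end{proof}

\appendix

\section{Rescaling the problem data}\label{app:scale}

The diagonal entries of a completely-$\mathcal S$ matrix are positive. Dividing $R^j$ by $R_{jj}$ and multiplying $Y_j$ by $R_{jj}$ leaves $Z$ unchanged, which justifies the convention $R_{jj}=1$.

Now let $D$ be a diagonal matrix with positive diagonal entries. Then $(DY,DZ)$ satisfies \eqref{srbm} and \eqref{push} with data $(D\theta,D\Gamma D,DRD^{-1})$, and $DRD^{-1}$ is completely-$\mathcal S$ with unit diagonal. Fluid paths, LCP solutions, $u^*$ and $V$ are all multiplied on the left by $D$. In particular, membership in $C$ and the value of $\beta$ are unchanged, as are all the hypotheses and conclusions in Section \ref{sec:results}. Taking $D_{ii}=1/|\theta_i|$ whenever $\theta_i\ne0$ gives \eqref{norm}.

\section{Proof that stability implies (\ref{basic})}\label{app:basic}

The following condenses Appendix C of BDH, where the line of argument is credited to R.~J. Williams.

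If \eqref{basic} fails, there is a vector $p\ne0$ with $p'R\ge0$ and $p\cdot\theta\ge0$. When $R$ is singular, take a left null vector with the appropriate sign. Otherwise take a row of $R^{-1}$ whose product with $\theta$ is nonnegative. Choose $w\ge0$ with $Rw>0$. Since $p'Rw\ge0$, some component $p_k$ is positive. Start from $x=ne_k$ and suppose that $\E T<\infty$. By \eqref{srbm},
\[
|p|\ \ge\ p\cdot Z(T)\ \ge\ np_k+p\cdot B(T),
\]
and \eqref{wald} gives $np_k\le|p|$. This fails for large $n$, so $Z$ is not positive recurrent.

\section*{References}
\small
\begin{list}{}{\setlength{\leftmargin}{1.5em}\setlength{\itemindent}{-1.5em}\setlength{\itemsep}{1pt}}

\item Bernard, A. and El Kharroubi, A. (1991). R\'egulations d\'eterministes et stochastiques dans le premier ``orthant'' de $\mathbb{R}^n$. \emph{Stochastics Stochastics Rep.} \textbf{34} 149--167.

\item Bramson, M. (2011). A positive recurrent reflecting Brownian motion with divergent fluid path. \emph{Ann. Appl. Probab.} \textbf{21} 951--986. arXiv:1010.1751.

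\item Bramson, M., Dai, J. G. and Harrison, J. M. (2010). Positive recurrence of reflecting Brownian motion in three dimensions. \emph{Ann. Appl. Probab.} \textbf{20} 753--783. arXiv:1009.5746.

\item Chen, H. (1996). A sufficient condition for the positive recurrence of a semimartingale reflecting Brownian motion in an orthant. \emph{Ann. Appl. Probab.} \textbf{6} 758--765.

\item Dai, J. G. and Harrison, J. M. (2012). Reflecting Brownian motion in three dimensions: A new proof of sufficient conditions for stability. \emph{Math. Methods Oper. Res.} \textbf{75} 135--147.

\item Dai, J. G. and Williams, R. J. (1995). Existence and uniqueness of semimartingale reflecting Brownian motions in convex polyhedrons. \emph{Theory Probab. Appl.} \textbf{40} 1--40.

\item Dupuis, P. and Williams, R. J. (1994). Lyapunov functions for semimartingale reflecting Brownian motions. \emph{Ann. Probab.} \textbf{22} 680--702.

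\item El Kharroubi, A., Ben Tahar, A. and Yaacoubi, A. (2000). Sur la r\'ecurrence positive du mouvement brownien r\'efl\'echi dans l'orthant positif de $\mathbb{R}^n$. \emph{Stochastics Stochastics Rep.} \textbf{68} 229--253.

\item El Kharroubi, A., Ben Tahar, A. and Yaacoubi, A. (2002). On the stability of the linear Skorohod problem in an orthant. \emph{Math. Methods Oper. Res.} \textbf{56} 243--258.

\item Reiman, M. I. and Williams, R. J. (1988). A boundary property of semimartingale reflecting Brownian motions. \emph{Probab. Theory Related Fields} \textbf{77} 87--97.

\item Taylor, L. M. and Williams, R. J. (1993). Existence and uniqueness of semimartingale reflecting Brownian motions in an orthant. \emph{Probab. Theory Related Fields} \textbf{96} 283--317.

\end{list}

\end{document}
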